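\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title[A short proof of a weak $(1,1)$ criterion]{A short proof of the weak type $(1,1)$ criterion for maximal truncated rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{maximal truncations, rough kernels, weak type $(1,1)$}

\begin{abstract}
Let $\Omega\in L\log L(\sS^{d-1})$ be homogeneous of degree zero and let $K$ be a standard kernel. Lai and Xu showed that the maximal truncated operator with kernel $\Omega(x-y)K(x,y)$ is of weak type $(1,1)$ whenever it is bounded on $L^2$. We give a short proof that needs only the Calder\'on--Zygmund decomposition and Plancherel's theorem. The supremum is removed by listing the bad cubes from small to large and telescoping the squares of the partial sums.
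\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Throughout, $d\ge2$ and $\Omega$ is a function on $\R^d\setminus\{0\}$ that is homogeneous of degree zero and integrable on $\sS^{d-1}$. When $\Omega$ has mean zero on the sphere, it defines a rough singular integral and a maximal truncated operator,
\begin{align*}
T_\Omega f(x)&=\mathrm{p.v.}\int_{\R^d}\frac{\Omega(x-y)}{|x-y|^d}f(y)\dif y,\\
\mT_{\Omega,*}f(x)&=\sup_{\epsilon>0}\Big|\int_{|x-y|>\epsilon}\frac{\Omega(x-y)}{|x-y|^d}f(y)\dif y\Big|.
\end{align*}

For $\Omega\in L\log L(\sS^{d-1})$, both are bounded on $L^p$, $1<p<\infty$, by the 1956 work of Calder\'on and Zygmund \cite{CZ}. The weak type $(1,1)$ of $T_\Omega$ was obtained in the plane in 1988 by Christ and Rubio de Francia \cite{CR} and, for $\Omega\in L^q$ with $q>1$, by Hofmann \cite{Ho}. Both papers build on work of Christ \cite{Ch}. Seeger \cite{Se} reached all dimensions in 1996 through a microlocal decomposition, and Ding and Lai \cite{DL} extended his theorem to non-convolution kernels.

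The endpoint bound for $\mT_{\Omega,*}$ was proved by Lai \cite{La} in 2025. He arranges dyadic cubes into layers and applies the Rademacher--Menshov theorem, a device that Krause and Lacey \cite{KL} had used for oscillatory integrals. Bhojak and Shrivastava \cite{BS} proved variational estimates and obtained a simpler proof of Lai's theorem along the way. Their argument uses shifted dyadic grids, an exceptional set of large overlap, the Rademacher--Menshov theorem, and an interpolation of Seeger's microlocal estimates. Cao and Li \cite{CL} treated the operator-valued case with another linearization, again combined with microlocal estimates.

This paper concerns the extension of Lai's theorem, due to Lai and Xu \cite{LX}, to the operator
\begin{equation}\label{e:T}
T_{\Omega,*}f(x)=\sup_{\epsilon>0}\Big|\int_{|x-y|>\epsilon}\Omega(x-y)K(x,y)f(y)\dif y\Big|.
\end{equation}
No cancellation is now required of $\Omega$. The complex-valued kernel $K$ is defined for $x\ne y$, and there are $C_K>0$ and $0<\gamma\le1$ such that
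\begin{equation}\label{e:size}
|K(x,y)|\le C_K|x-y|^{-d}
\end{equation}
and, whenever $2|h|\le|x-y|$,
\begin{equation}\label{e:reg}
\max\big\{|K(x+h,y)-K(x,y)|,\ |K(x,y+h)-K(x,y)|\big\}\le \frac{C_K|h|^\gamma}{|x-y|^{d+\gamma}}.
\end{equation}
The size of $\Omega\in L\log L(\sS^{d-1})$ is measured by
\[
L_\Omega=\int_{\sS^{d-1}}|\Omega(\theta)|\Big(1+\log^+\frac{|\Omega(\theta)|}{\|\Omega\|_1}\Big)\dif\theta,
\]
with $L_\Omega=0$ if $\Omega$ vanishes almost everywhere.

\begin{theorem}[Lai and Xu \cite{LX}]\label{t:main}
Let $d\ge2$, let $\Omega\in L\log L(\sS^{d-1})$ be homogeneous of degree zero, and let $K$ satisfy \eqref{e:size} and \eqref{e:reg}. Suppose that $T_{\Omega,*}$ is bounded on $L^2(\R^d)$ with norm at most $B$. Then for all $f\in L^1(\R^d)$ and $\lambda>0$,
\[
\lambda\,\big|\{x\in\R^d:T_{\Omega,*}f(x)>\lambda\}\big|\le C_{d,\gamma}\,(B+C_KL_\Omega)\,\|f\|_1 .
\]
\end{theorem}

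\begin{remark}
In \cite{LX} the constant is written as a multiple of $C_\Omega=\|\Omega\|_{L\log L}+L_\Omega$, and the $L^2$ norm is taken to be a multiple of $\|\Omega\|_{L\log L}$; see \cite[Section 2.2]{LX}. With that convention $B+C_KL_\Omega$ is at most a multiple of $C_\Omega$, so Theorem~\ref{t:main} contains the full statement of \cite[Theorem 1.1]{LX}. The dependence on $B$ cannot be dropped. For example, let $\Omega=1$ and let $K$ be $|x-y|^{-d}$, cut off smoothly to $1\le|x-y|\le N$. Then $C_K$ stays bounded, while testing on the ball of radius $2N$ shows that the weak type constant is at least $c\log N$.
\end{remark}

Our proof has three parts.

\medskip
\noindent\textbf{Thin shells.}
For each bad cube $Q$ we cut the kernel into shells of radius about $n^m\ell(Q)$, where $m$ is fixed and $n$ runs through the large integers. These replace the usual dyadic annuli. They are so thin that the shells meeting the sphere $|x-y|=\epsilon$ contribute a bounded amount in total. The truncation in $\epsilon$ thus becomes a truncation in the size of the cubes. The weak type bound for the rough maximal function $M_\Omega$, which \cite{La,LX} quote from \cite{CR}, is not needed.

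\medskip
\noindent\textbf{Telescoping.}
Fix $n$, list the cubes by increasing size, and let $u_j$ be the contribution of the $j$th cube. The partial sums $S_j=u_1+\dots+u_j$ satisfy
\[
\max_j|S_j|^2\le2\sum_j|u_j||S_j|.
\]
On the support of $u_j$, the sum $S_j$ involves only nearby cubes, and their total measure is controlled by disjointness. Hence an $L^2$ estimate without a supremum implies one with a supremum. This step replaces the layers of cubes, the spatial cutoffs and the Rademacher--Menshov theorem in \cite{LX}.

\medskip
\noindent\textbf{A linear $L^2$ estimate.}
The estimate without a supremum follows from one radial integration by parts and the Cauchy--Schwarz inequality. It requires no frequency decomposition, multiplier theorem or interpolation.

\medskip
Several ideas are borrowed. Estimating the bad function in $L^2$ goes back to Fefferman \cite{Fe} and Christ \cite{Ch}, and $\Omega$ is split by size as in \cite{CR,Se}. The pointwise bound on a thin annulus is a standard one, also used in \cite{BS}. The telescoping inequality is the discrete form of the classical bound $\sup|F|^2\le2\int|FF'|$. In the linear estimate, the sectors, the tubes and the count of directions come from Seeger \cite{Se}, and the weighted Cauchy--Schwarz argument is that of the velocity averaging lemmas \cite{GLPS,PS}. A direct $L^2$ argument of the same kind for rough homogeneous kernels appears in the recent preprint \cite{A2}, and we claim no novelty for this part. To our knowledge, what is new is the treatment of the supremum by the first two steps. All three parts are proved in full below.

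\medskip
Section~\ref{s:red} reduces Theorem~\ref{t:main} to a maximal $L^2$ estimate, Lemma~\ref{l:max}. Section~\ref{s:max} derives that estimate from its linear counterpart, Lemma~\ref{l:lin}, which is proved in Section~\ref{s:lin}. Section~\ref{s:app} records some consequences. Our conventions are the following.
\begin{itemize}
\item $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $d$ and $\gamma$.
\item A cube $Q$ has center $c(Q)$ and side length $\ell(Q)$, and $tQ$ is its closed concentric dilate by the factor $t$.
\item Polar coordinates are written $z=r\theta$, and $\partial_r$ is the radial derivative.
\item $\widehat h(\xi)=\int e^{-ix\cdot\xi}h(x)\dif x$, and likewise for measures.
\item Norms of $\Omega$ are taken over $\sS^{d-1}$, and other norms over $\R^d$ unless indicated.
\end{itemize}

\section{Proof of Theorem \ref{t:main}: reductions}\label{s:red}

We may assume that $\Omega$ is a Borel function and, by homogeneity, that $\|\Omega\|_1=C_K=1$. Then $L_\Omega\ge1$. We shall find $C_0=C_0(d,\gamma)$ such that, with $\Lambda=B+L_\Omega+C_0+1$,
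\begin{equation}\label{e:goal}
|\{T_{\Omega,*}f>\Lambda\}|\lesssim\|f\|_1\qquad\text{for all }f\in L^1(\R^d).
\end{equation}
Since $\Lambda\lesssim B+L_\Omega$, the theorem follows by applying \eqref{e:goal} to $\Lambda f/\lambda$.

If $D$ is a ball of radius one, polar coordinates about $y$ give
\[
\int_{\{x\in D:\,|x-y|>\epsilon\}}\frac{|\Omega(x-y)|}{|x-y|^{d}}\dif x\le\frac2\epsilon .
\]
Therefore, for $f\in L^1$ and almost every $x$, the integrals in \eqref{e:T} converge absolutely for all $\epsilon>0$.

\subsection{Calder\'on--Zygmund decomposition}
The decomposition of $f$ at height $1$ (see \cite[Section 5.3]{Gr}) provides a family $\mQ$ of disjoint dyadic cubes and a splitting $f=g+b$, $b=\sum_{Q\in\mQ}b_Q$, such that
\begin{gather}
\|g\|_2^2\lesssim\|f\|_1,\qquad \sum_{Q\in\mQ}|Q|\le\|f\|_1,\label{e:cz1}\\
b_Q=0\text{ outside }Q,\qquad \int b_Q=0,\qquad \|b_Q\|_1\le2^{d+1}|Q|.\label{e:cz2}
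\end{gather}
The $L^2$ hypothesis gives $|\{T_{\Omega,*}g>B\}|\le\|g\|_2^2\lesssim\|f\|_1$. So \eqref{e:goal} will follow from
\begin{equation}\label{e:bad}
|\{T_{\Omega,*}b>L_\Omega+C_0+1\}|\lesssim\|f\|_1 .
\end{equation}

\subsection{Preparations for the bad function}
We attach to each cube a sequence of bounded convolution kernels.

\medskip
\noindent\textbf{Step 1: Thin shells.}
Put $m=9/\gamma$, and fix an integer $n_0=n_0(d,\gamma)\ge2$ such that
\[
(n-1)^m\ge\tfrac12(n+1)^m\ge d\qquad\text{for all }n\ge n_0 .
\]
From now on $n$ denotes an integer with $n\ge n_0$. Fix a nonnegative $\varphi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\varphi(t-j)=1$ on $\R$. The function
\[
\varphi_{Q,n}(z)=\varphi\big((|z|/\ell(Q))^{1/m}-n\big)
\]
is supported in the shell
\[
A_{Q,n}=\{z:(n-1)^m\ell(Q)<|z|<(n+1)^m\ell(Q)\},
\]
and it satisfies
\begin{equation}\label{e:phi}
0\le\varphi_{Q,n}\le1,\qquad \ell(Q)|\partial_r\varphi_{Q,n}|\lesssim n^{1-m}\le n^{-8}.
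\end{equation}
Let $E^*=\bigcup_{Q\in\mQ}3n_0^mQ$, so that $|E^*|\lesssim\|f\|_1$. If $x\notin E^*$ and $y\in Q$, then $|x-y|\ge n_0^m\ell(Q)$, and hence
\begin{equation}\label{e:unity}
\sum_{n\ge n_0}\varphi_{Q,n}(x-y)=1 .
\end{equation}

\medskip
\noindent\textbf{Step 2: Freezing the kernel.}
With $c=c(Q)$ and $\ell=\ell(Q)$, define
\[
K_Q(r\theta)=\frac1\ell\int_r^{r+\ell}K(c+t\theta,c)\dif t .
\]
This function is $C^1$ along rays. For $z\in A_{Q,n}$ and $y\in Q$ we have
\begin{equation}\label{e:KQ}
\begin{gathered}
|K_Q(z)|\le|z|^{-d},\\
\ell\,|\partial_rK_Q(z)|+|K(y+z,y)-K_Q(z)|\lesssim n^{-9}|z|^{-d}.
\end{gathered}
\end{equation}
The first bound is \eqref{e:size}. For the second, write $z=r\theta$ and let $r\le t\le r+\ell$. Since $r\ge d\ell\ge2\max\{|y-c|,\ell\}$, condition \eqref{e:reg} shows that consecutive terms of the list
\[
K(y+z,y),\qquad K(y+z,c),\qquad K(c+z,c),\qquad K(c+t\theta,c)
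\]
differ by $O((\ell/r)^\gamma r^{-d})=O(n^{-9}r^{-d})$. Averaging in $t$ bounds $K(y+z,y)-K_Q(z)$. The difference of the last two terms at $t=r+\ell$ is $\ell\,\partial_rK_Q(z)$. This proves \eqref{e:KQ}.

Finally, set
\[
\Omega_n=\Omega\,\chi_{\{|\Omega|\le\sqrt n\}},\qquad k_{Q,n}=\Omega_n\,\varphi_{Q,n}\,K_Q .
\]

\subsection{Estimate for the bad function I: the error terms}
The cost of passing to the kernels $k_{Q,n}$ is bounded by
\[
H(x)=\sum_{Q\in\mQ}\sum_{n\ge n_0}\int\big|(\Omega\varphi_{Q,n})(x-y)K(x,y)-k_{Q,n}(x-y)\big|\,|b_Q(y)|\dif y .
\]

\begin{lemma}\label{l:H}
We have $\|H\|_1\lesssim L_\Omega\|f\|_1$.
\end{lemma}

\begin{proof}
Fix $y\in Q$ and put $z=x-y$. By \eqref{e:KQ}, the difference of the two kernels is at most a constant times
\[
\big(n^{-9}|\Omega(z)|+|\Omega(z)-\Omega_n(z)|\big)\,|z|^{-d}\chi_{A_{Q,n}}(z).
\]
The integral of $\mathrm{d}r/r$ across the shell is $m\log\frac{n+1}{n-1}\lesssim1/n$. Integrating in $z$ and then in $y$, we get
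\[
\|H\|_1\lesssim\sum_{Q\in\mQ}\|b_Q\|_1\sum_{n\ge n_0}\frac1n\Big(n^{-9}+\int_{\{|\Omega|^2>n\}}|\Omega(\theta)|\dif\theta\Big).
\]
The sum in $n$ is $O(L_\Omega)$ because $\sum_{1\le n<t^2}1/n\le1+2\log^+t$. The sum in $Q$ is $O(\|f\|_1)$ by \eqref{e:cz1} and \eqref{e:cz2}.
\end{proof}

We say that $\epsilon>0$ \emph{cuts} the pair $(Q,n)$ if
\begin{equation}\label{e:cut}
(n-1)^m\ell(Q)<\epsilon<(n+1)^m\ell(Q).
\end{equation}

\begin{lemma}\label{l:cut}
There is $C_0=C_0(d,\gamma)$ such that, for all $x\in\R^d$ and $\epsilon>0$,
\[
\sum_{(Q,n)\text{ cut by }\epsilon}|k_{Q,n}|*|b_Q|(x)\le C_0 .
\]
\end{lemma}

\begin{proof}
Fix $n$ and a side length $\ell$. The cubes of side $\ell$ that contribute at $x$ are disjoint and lie in an annulus about $x$ of radius $O(n^m\ell)$ and width $O(n^{m-1}\ell)$. Their total measure is therefore $O(n^{-1}(n^m\ell)^d)$. As $|k_{Q,n}|\lesssim n^{1/2}(n^m\ell)^{-d}$, it follows from \eqref{e:cz2} that
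\[
\sum_{\ell(Q)=\ell}|k_{Q,n}|*|b_Q|(x)\lesssim n^{-1/2}.
\]
Condition \eqref{e:cut} forces $\ell<\epsilon$ and $|n-(\epsilon/\ell)^{1/m}|<1$, which leaves at most two values of $n$ for each $\ell$. The whole sum is thus at most a constant times $\sum_{j:\,2^j<\epsilon}(2^j/\epsilon)^{1/(2m)}\lesssim1$.
\end{proof}

\subsection{Estimate for the bad function II: the main term}
Define
\[
U_n(x)=\sup_{\rho>0}\Big|\sum_{Q\in\mQ:\ \ell(Q)\ge\rho}k_{Q,n}*b_Q(x)\Big| .
\]
We claim that for almost every $x\notin E^*$,
\begin{equation}\label{e:point}
T_{\Omega,*}b(x)\le H(x)+C_0+\sum_{n\ge n_0}U_n(x).
\end{equation}
Indeed, suppose that $H(x)<\infty$ and that the truncated integrals of $b$ converge absolutely at $x$. By \eqref{e:unity}, the integral truncated at $\epsilon$ differs by at most $H(x)$ from the absolutely convergent series
\[
\sum_{n\ge n_0}\sum_{Q\in\mQ}\int_{|x-y|>\epsilon}k_{Q,n}(x-y)b_Q(y)\dif y .
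\]
The terms with $(n+1)^m\ell(Q)\le\epsilon$ vanish, and the pairs cut by $\epsilon$ contribute at most $C_0$. The remaining terms are those with $\ell(Q)\ge\epsilon(n-1)^{-m}$. In these the truncation has no effect, so for each $n$ their sum is at most $U_n(x)$ in modulus. This proves \eqref{e:point}.

The functions $U_n$ are controlled by the next lemma, whose proof is given in Section~\ref{s:max}.

\begin{lemma}\label{l:max}
Let $0<\delta\le1$ and $R\ge1/\delta$. For each $Q\in\mQ$, let $k_Q$ be a Borel function that is $C^1$ along rays, vanishes outside $\{R\ell(Q)/2\le|z|\le R\ell(Q)\}$, and satisfies
\begin{equation}\label{e:hyp}
|k_Q|\le(R\ell(Q))^{-d},\qquad \ell(Q)|\partial_rk_Q|\le\delta\,(R\ell(Q))^{-d}.
\end{equation}
Then
\[
\Big\|\sup_{\rho>0}\Big|\sum_{Q\in\mQ:\ \ell(Q)\ge\rho}k_Q*b_Q\Big|\Big\|_2^2\lesssim\delta^{1/2}\sum_{Q\in\mQ}|Q| .
\]
\end{lemma}

By \eqref{e:phi} and \eqref{e:KQ}, the kernels $k_{Q,n}/(C\sqrt n)$ satisfy these hypotheses with $R=(n+1)^m$, $\delta=n^{-8}$ and a suitable $C=C(d,\gamma)$. Hence $\|U_n\|_2^2\lesssim n\cdot n^{-4}\|f\|_1$, and
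\[
\Big\|\sum_{n\ge n_0}U_n\Big\|_2\lesssim\sum_{n\ge n_0}n^{-3/2}\|f\|_1^{1/2}\lesssim\|f\|_1^{1/2}.
\]
By \eqref{e:point}, Chebyshev's inequality and Lemma~\ref{l:H}, the left side of \eqref{e:bad} is at most
\[
|E^*|+|\{H>L_\Omega\}|+\Big|\Big\{\sum_{n\ge n_0}U_n>1\Big\}\Big|\lesssim\|f\|_1 .
\]
Theorem~\ref{t:main} is now reduced to Lemma~\ref{l:max}.

\section{Proof of Lemma \ref{l:max}: removing the supremum}\label{s:max}

We use the following estimate without a supremum, which is proved in Section~\ref{s:lin}.

\begin{lemma}\label{l:lin}
Under the hypotheses of Lemma~\ref{l:max}, every finite family $\mF\subset\mQ$ satisfies
\[
\Big\|\sum_{Q\in\mF}k_Q*b_Q\Big\|_2^2\lesssim\delta\sum_{Q\in\mF}|Q| .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:max}]
By \eqref{e:cz2} and \eqref{e:hyp},
\begin{equation}\label{e:u}
|k_Q*b_Q|\lesssim R^{-d}\chi_{3RQ}.
\end{equation}
In particular $\sum_Q|k_Q*b_Q|$ is integrable, hence finite almost everywhere. By Fatou's lemma we may therefore assume that $\mQ$ is finite. List its cubes so that $\ell(Q_1)\le\dots\le\ell(Q_N)$, and put
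\[
u_j=k_{Q_j}*b_{Q_j},\qquad S_j=u_1+\dots+u_j,\qquad S_0=0 .
\]
Each sum over $\ell(Q)\ge\rho$ has the form $S_N-S_j$, so it is enough to estimate $\max_j|S_j|$. Summing the identities $|S_j|^2-|S_{j-1}|^2=2\operatorname{Re}(u_j\overline{S_j})-|u_j|^2$ gives
\begin{equation}\label{e:tele}
\max_{j\le N}|S_j|^2\le2\sum_{j=1}^N|u_j||S_j| .
\end{equation}

Fix $j$. If $l\le j$ and $3RQ_l$ meets $3RQ_j$, then $Q_l\subset7RQ_j$, because $Q_l$ is no larger than $Q_j$. So on $3RQ_j$ the function $S_j$ equals the sum of those $u_l$ with $l\le j$ and $Q_l\subset7RQ_j$. These cubes are disjoint, and Lemma~\ref{l:lin} applied to them gives
\[
\|S_j\|_{L^2(3RQ_j)}^2\lesssim\delta\,|7RQ_j|\lesssim\delta R^d|Q_j| .
\]
By \eqref{e:u}, $u_j$ is supported in $3RQ_j$ and $\|u_j\|_2^2\lesssim R^{-d}|Q_j|$. We integrate \eqref{e:tele} and use the Cauchy--Schwarz inequality to conclude that
\[
\Big\|\max_{j\le N}|S_j|\Big\|_2^2\le2\sum_{j=1}^N\|u_j\|_2\,\|S_j\|_{L^2(3RQ_j)}\lesssim\delta^{1/2}\sum_{j=1}^N|Q_j| .\qedhere
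\]
\end{proof}

\section{Proof of Lemma \ref{l:lin}: the linear estimate}\label{s:lin}

We split the kernels into sectors of aperture $\delta$. Each sector is estimated by size alone, and the gain comes from adding the sectors on the Fourier side. All sums over cubes in this section run over $\mF$.

\subsection{Angular decomposition}
Let $\{e_v\}$ be a maximal $\delta$-separated subset of $\sS^{d-1}$, and partition the sphere into Borel sets $E_v\subset\{\theta:|\theta-e_v|\le\delta\}$. The open caps of radius $\delta/2$ about the $e_v$ are disjoint, so there are $O(\delta^{1-d})$ indices $v$. Let $\omega$ be a unit vector. On the cap about $e_v$, the quantity $\delta+|\theta\cdot\omega|$ is comparable to $\delta+|e_v\cdot\omega|$. Hence
\begin{equation}\label{e:count}
\sum_v\frac1{(\delta+|e_v\cdot\omega|)^2}\lesssim\delta^{1-d}\int_{\sS^{d-1}}\frac{\dif\theta}{(\delta+|\theta\cdot\omega|)^2}\lesssim\delta^{-d}.
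\end{equation}
The last step holds because the band $\{\theta:|\theta\cdot\omega|\le t\}$ has measure $O(t)$. Put
\[
k_Q^v(r\theta)=k_Q(r\theta)\chi_{E_v}(\theta),\qquad F_v=\sum_Qk_Q^v*b_Q .
\]
The function to be estimated is $\sum_vF_v$.

\subsection{A transport identity}
We write $e_v\cdot\nabla F_v$ as the divergence of a small vector field. Define a vector function $p_Q^v$ and a scalar function $q_Q^v$ by
\[
p_Q^v(r\theta)=(e_v-\theta)\,k_Q^v(r\theta),\qquad
q_Q^v(r\theta)=r^{1-d}\,\partial_r\big(r^{d-1}k_Q^v(r\theta)\big).
\]
Where $k_Q^v\neq0$ we have $|e_v-\theta|\le\delta$ and $\ell(Q)/r\le2/R\le2\delta$. So \eqref{e:hyp} gives
\begin{equation}\label{e:pq}
\delta|k_Q^v|+|p_Q^v|+\ell(Q)|q_Q^v|\lesssim\delta\,(R\ell(Q))^{-d}.
\end{equation}
Write $e_v\cdot\xi=(e_v-\theta)\cdot\xi+\theta\cdot\xi$, and note that $(\theta\cdot\xi)e^{-ir\theta\cdot\xi}=i\,\partial_re^{-ir\theta\cdot\xi}$. In polar coordinates, one integration by parts in $r$ yields
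\begin{equation}\label{e:ibp}
(e_v\cdot\xi)\,\widehat{k_Q^v}(\xi)=\xi\cdot\widehat{p_Q^v}(\xi)-i\,\widehat{q_Q^v}(\xi).
\end{equation}

Next we use the cancellation of $b_Q$. With $c=c(Q)$, define a $\mathbb{C}^d$-valued measure $\mu_Q$ by
\[
\int\psi\dif\mu_Q=\int_Q\int_0^1\psi\big(c+t(y-c)\big)\,(y-c)\,b_Q(y)\dif t\dif y .
\]
It is carried by $Q$, and its total variation is $O(\ell(Q)|Q|)$. Since $\int b_Q=0$,
\begin{equation}\label{e:div}
\widehat{b_Q}(\xi)=\int_Q\big(e^{-iy\cdot\xi}-e^{-ic\cdot\xi}\big)b_Q(y)\dif y=-i\,\xi\cdot\widehat{\mu_Q}(\xi).
\end{equation}
Multiply \eqref{e:ibp} by $\widehat{b_Q}(\xi)$, use \eqref{e:div} in the last term, and sum over $Q$. The result is
\begin{equation}\label{e:transport}
(e_v\cdot\xi)\,\widehat{F_v}(\xi)=\xi\cdot\widehat{G_v}(\xi),\qquad
G_v=\sum_Q\big(p_Q^v*b_Q-q_Q^v*\mu_Q\big).
\end{equation}

\subsection{Estimate for one sector}
Fix $v$, and consider the tubes
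\[
V=\{x:|x\cdot e_v|\le dR,\ |x-(x\cdot e_v)e_v|\le d\delta R\},\qquad V_Q=c(Q)+\ell(Q)V .
\]
Then $|V|\lesssim\delta^{d-1}R^d$ and $|V_Q|=|V||Q|$. Because $\delta R\ge1$, the tube $V_Q$ contains every point $y+r\theta$ with $y\in Q$, $\theta\in E_v$ and $0\le r\le R\ell(Q)$. Thus $Q\subset V_Q$, and the terms of $F_v$ and $G_v$ indexed by $Q$ vanish outside $V_Q$. From \eqref{e:pq} and the bounds for the masses of $b_Q$ and $\mu_Q$ we obtain
\begin{equation}\label{e:FG}
\delta|F_v|+|G_v|\lesssim\delta R^{-d}\sum_Q\chi_{V_Q}.
\end{equation}

Suppose that $\ell(Q')\le\ell(Q)$ and that $V_{Q'}$ meets $V_Q$. As $V$ is convex and symmetric, $Q'\subset V_{Q'}\subset c(Q)+3\ell(Q)V$. For fixed $Q$, such cubes $Q'$ therefore have total measure at most $3^d|V||Q|$. Consequently
\[
\Big\|\sum_Q\chi_{V_Q}\Big\|_2^2\le2\sum_Q\sum_{\substack{\ell(Q')\le\ell(Q)\\ V_{Q'}\cap V_Q\ne\varnothing}}|V||Q'|\le2\cdot3^d\,|V|^2\sum_Q|Q| .
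\]
Together with \eqref{e:FG}, this gives
\begin{equation}\label{e:sector}
\delta^2\|F_v\|_2^2+\|G_v\|_2^2\lesssim\delta^{2d}\sum_Q|Q| .
\end{equation}

\subsection{Summation over the sectors}
Let $\xi\ne0$ and $\omega=\xi/|\xi|$. By \eqref{e:transport},
\[
|\widehat{F_v}(\xi)|\le\frac{\delta|\widehat{F_v}(\xi)|+|\widehat{G_v}(\xi)|}{\delta+|e_v\cdot\omega|}.
\]
The Cauchy--Schwarz inequality and \eqref{e:count} then give
\[
\Big|\sum_v\widehat{F_v}(\xi)\Big|^2\lesssim\delta^{-d}\sum_v\big(\delta^2|\widehat{F_v}(\xi)|^2+|\widehat{G_v}(\xi)|^2\big).
\]
We integrate in $\xi$ and apply Plancherel's theorem and \eqref{e:sector}. Since there are $O(\delta^{1-d})$ sectors,
\[
\Big\|\sum_vF_v\Big\|_2^2\lesssim\delta^{-d}\cdot\delta^{1-d}\cdot\delta^{2d}\sum_Q|Q|=\delta\sum_Q|Q| .
\]
This proves Lemma~\ref{l:lin}, and with it Theorem~\ref{t:main}.\qed

\section{Applications of the main theorem}\label{s:app}

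The results of this section are known; we indicate how they follow from Theorem~\ref{t:main}. In each of them $\Omega\in L\log L(\sS^{d-1})$.

\subsection{Homogeneous kernels}
Take $K(x,y)=|x-y|^{-d}$, and let $\Omega$ have mean zero. Then $\mT_{\Omega,*}$ is bounded on $L^2$ by \cite{CZ}, so it is of weak type $(1,1)$. This is the theorem of Lai \cite{La}.

\subsection{The rough maximal function}
Let
\[
M_\Omega f(x)=\sup_{r>0}r^{-d}\int_{|z|<r}|\Omega(z)f(x-z)|\dif z,
\]
and let $\Psi$ be $|\Omega|$ minus its average over the sphere. An integral over an annulus is a difference of two truncated integrals. Splitting the ball into dyadic annuli therefore gives
\[
M_\Omega f\lesssim\mT_{\Psi,*}|f|+\|\Omega\|_1Mf,
\]
where $M$ is the Hardy--Littlewood maximal operator. So the weak type $(1,1)$ bound for $M_\Omega$ from \cite{CR}, which is an input in \cite{La,LX}, is here a consequence.

\subsection{Commutators and imaginary exponents}
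The hypotheses of Theorem~\ref{t:main} are verified in \cite[Section 6]{LX}, under the appropriate moment conditions on $\Omega$, for the Calder\'on commutator, its higher order version of Baj\v{s}anski--Coifman type, and Muckenhoupt's kernel $\Omega(z)|z|^{-d-i\tau}$. The endpoint bounds obtained there for the three maximal operators follow from the present proof without change.

\end{document}
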